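# Quasinormal Modes by the Uniform-Grid Matrix Method: Convergence, Exact Error and Extraneous Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix method computes black hole quasinormal modes (QNMs) by polynomial collocation on a uniform grid. Its convergence has so far rested on numerical evidence, and it is often thought to be limited by Runge's phenomenon. We prove that it converges whenever the metric and potential are analytic on the Runge region, as they are for the Schwarzschild black hole. Every QNM off the negative imaginary axis is then found with its multiplicity, and no extraneous root accumulates off that axis. We derive the leading error term, of size $\exp[-(2+o(1))\operatorname{Re}\sqrt{-iw\,n\log n}\,]$ for frequency $w$ and $n$ subintervals. Extending the grid slightly inside the horizon at least doubles this exponent. The analyticity condition is sharp. An arbitrarily small positive bump with poles in the Runge region can make the method lose every oscillating QNM and converge exponentially fast to fictitious instabilities.

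## I. Introduction

A perturbed black hole settles down by emitting damped waves. Their complex frequencies, the QNM frequencies, depend only on the spacetime. They are seldom known in closed form, so tests of gravity with ringdown signals depend on reliable numerical methods.

The classical frequency-domain method is Leaver's continued fraction [1], which needs a recurrence relation. The matrix method (MM) of Lin and Qian [2] needs only the values of the coefficients on a uniform grid. Lin [3] removed the matrix inversions from this method and introduced related weighted residual methods. He supported their precision by numerical comparisons and proposed five empirical criteria for discarding extraneous roots.

There are two reasons to doubt that the MM converges. First, interpolation on a uniform grid suffers from Runge's phenomenon [4]. Shen et al. [5,6] studied this numerically. They found one version of the method to converge and another to break down at about 40 nodes, and they explained the difference heuristically. Second, for a damped mode the unwanted solution is also smooth at infinity, so the endpoint equations do not by themselves select the outgoing wave [7].

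The existing rigorous theory does not answer these doubts. Gajic and Warnick [8] and Galkowski and Zworski [9] characterize outgoing solutions by Gevrey regularity, but do not analyze this discretization. For regular problems, convergence of eigenvalues under piecewise Gauss collocation is classical [10], as is the possible divergence of equidistant collocation [11]. We know of no earlier convergence proof or error formula for the uniform-grid MM.

This paper proves three results.

1. If the coefficients are analytic on the Runge region, both versions of the MM converge to the QNM spectrum off the negative imaginary axis, and to nothing else there (Theorem 1).
2. The leading error is explicit and comes from the horizon end of the grid. Moving that end inside the horizon at least doubles the exponent (Theorem 2).
3. Poles inside the Runge region can make the MM converge to the spectrum of a different boundary value problem (Theorem 3).

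Several tools are borrowed. Factoring the residual through the node polynomial follows Lanczos [12]. The bordered system is a Grushin problem [13]. Saddle points at an essential singularity are familiar from the analysis of spectral coefficients [14]. All results concern exact arithmetic.

Section II sets up the master equation and Section III describes the grids. Section IV introduces three weighted integrals of the residual. Section V proves convergence and the error formula, Section VI treats the failure of the method, and Section VII concludes. Two appendices contain the asymptotic estimates.

## II. Master Equation and Quasinormal Frequencies

Consider the metric $ds^2=-h\,dt^2+dr^2/f+r^2d\Omega^2$ with a nondegenerate horizon at $r=1$, and the equation $\partial_{r_*}^2\Phi+(w^2-V)\Phi=0$. Put

$$s=-iw,\qquad x=1-\frac1r,\qquad y=1-x .$$

Then $\partial_{r_*}=P\partial_x$, where $P=xy^2g$ and $g=\sqrt{fh}/x$. Write $V=Pv$. Throughout, $g$ and $v$ are real and analytic on $[0,1]$, with $g>0$ and $g(1)=1$.

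Let $H=1-2y^2$, and define $\tau$ by $\tau'=H/P$ and

$$\tau=\frac1y-\mu\log y+O(y)\quad(y\to0),\qquad \tau=\tau_0-\frac{\log x}{g(0)}+O(x)\quad(x\to0).$$

The substitution $\Phi=e^{-s\tau}\Psi$ gives

$$\mathcal L\Psi\equiv(P\Psi')'-2sH\Psi'-\Big[4sy+\frac{4s^2(2-x)}{g}+v\Big]\Psi=0. \tag{2.1}$$

For axial Schwarzschild perturbations with multipole number $L\ge2$, we have $g=\mu=\tau_0=1$ and $v=L(L+1)-3y$. Equation (2.1) is then Eq. (2.7) of [3].

Let $\rho=e^{-2s\tau}$ and $[\psi,p]=\rho P(\psi p'-\psi'p)$. If $\mathcal L\psi=0$, then

$$[\psi,p]'=\rho\,\psi\,\mathcal Lp. \tag{2.2}$$

We take $s$ in $\mathbb S=\mathbb C\setminus(-\infty,0]$, which is the $w$-plane cut along the negative imaginary axis. Put $\theta=\arg s$.

At the horizon the exponents are $0$ and $-\sigma$, where $\sigma=2s/g(0)$. Let $\Psi_H$ be the analytic solution with $\Psi_H(0)=1$.

At $y=0$ we use the standard theory of irregular singular points of rank one ([15], Chap. 7). Take $\arg y=0$ for $0<x<1$. There is a unique solution with

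$$\Psi_\infty=1+O(y),\qquad \Psi_\infty'=O(1) \tag{2.3}$$

in closed subsectors of $|\arg y-\theta|<3\pi/2$. It is holomorphic in $s$. Each direction lies in a sector that has a basis of solutions $1+O(y)$ and $\rho^{-1}(1+O(y))$. Hence every solution $\psi$ satisfies

$$|\rho\psi|\le C(1+|\rho|) \tag{2.4}$$

as $y\to0$ with bounded argument. These bounds are locally uniform in $s$.

The QNMs are the zeros of the Jost function

$$W(s)=[\Psi_H,\Psi_\infty],\qquad s\in\mathbb S .$$

This function is holomorphic. It is nonzero for large positive $s$, because then $s^2+V>0$.

All coefficients are real, so every statement is invariant under $s\to\bar s$. We may therefore work in $\Sigma=\{-\pi<\theta<\pi/2\}$. Estimates are uniform on compact subsets of $\Sigma$, and $C,c$ denote positive constants independent of $n$.

## III. Matrix Method on a Uniform Grid

Let $\epsilon\in\{0,1\}$ and $a\in\{0,n^{-1/2}\}$, and put $t=(x+a)/(1+a)$. The nodes $x_j$ are the points $t=j/n$ with $\epsilon\le j\le n-\epsilon$. Their number is $N=n+1-2\epsilon$.

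Let $\mathcal P_k$ denote the polynomials of degree at most $k$. The MM seeks a nonzero $p\in\mathcal P_{N-1}$ with $\mathcal Lp(x_j)=0$ at every node. Its frequencies are the roots of

$$D_n(s)=\det\big[(\mathcal Lx^k)(x_j)\big]_{j,\;0\le k<N}. \tag{3.1}$$

Changing the basis or rescaling the rows does not affect these roots. There are three cases.

- For $a=0$, $\epsilon=0$, Eq. (3.1) is the improved MM of [3], whose matrix $P_K$ lists the values of the basis $(x-1)^k/k!$.
- For $a=0$, $\epsilon=1$, it is the version of [2], which imposes Dirichlet conditions on $x(1-x)\Psi$. It is also the collocation weighted residual method of [3] on the interior nodes.
- For $a=n^{-1/2}$, the grid is still uniform but begins just inside the horizon.

Define the node polynomial and its logarithmic potential by

$$\Pi(x)=e^n\prod_{j=\epsilon}^{n-\epsilon}\Big(t-\frac jn\Big),\qquad u(x)=1+\int_0^1\log|x-x'|\,dx' .$$

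Off $[0,1]$ we have $u=\operatorname{Re}\phi$, where

$$\phi=x\log x-(x-1)\log(x-1),\qquad G\equiv\phi'=\log\frac{x}{x-1}\ne0 .$$

On compact sets disjoint from $[0,1]$, Riemann sums give

$$\log|\Pi|=nu+O(\sqrt n),\qquad \frac{\Pi'}{\Pi}=nG+O(\sqrt n),\qquad \frac{\Pi''}{\Pi}=n^2G^2+O(n^{3/2}). \tag{3.2}$$

On all bounded sets,

$$|\Pi(x)|\le Cn\,e^{nu(t)}. \tag{3.3}$$

To see this, bound $\log|t-j/n|$, for $0<j<n$, by its mean over the adjacent cell on the side away from $\operatorname{Re}t$. One cell remains unused, and the mean over that cell is at least $-\log n-C$.

The **Runge region** is $R=\{u\le0\}$. The function $u$ increases with $|\operatorname{Im}x|$ and is positive on $\mathbb R\setminus[0,1]$. Thus $R$ is a lens with tips at $0$ and $1$. Near the right tip,

$$u(1-y)=-\operatorname{Re}y\,\log(1/|y|)+O(|y|). \tag{3.4}$$

Our hypothesis is the following.

**Condition (A).** The functions $g$ and $v$ are holomorphic near $R$, and $g$ has no zero on $R$.

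This is easy to check. On the circle $x=e^{i\alpha}\cos\alpha$, put $c_1=\cos\alpha$ and $c_2=|\sin\alpha|$. Then

$$u=c_1^2\log c_1+c_2^2\log c_2+\tfrac\pi2c_1c_2\ \ge\ 1-c_1-c_2+c_1c_2\ \ge0 .$$

Hence $R$ lies in the disc $|x-\frac12|\le\frac12$, which is the half-plane $\operatorname{Re}r\ge1$ together with $r=\infty$. Condition (A) therefore holds for axial and polar Schwarzschild perturbations; the pole of the polar potential is at $x=(L^2+L+1)/3>1$. It also holds for massless scalar fields on subextremal Reissner–Nordström black holes.

## IV. Weighted Integrals of the Residual

For $F$ holomorphic near $[0,1]$, define

$$K(F)=\int_0^{1/2}\rho\Psi_HF\,dx,\qquad J(F)=\int_{1/2}^{1}\rho\Psi_\infty F\,dx,\qquad I(F)=\oint\rho\Psi_\infty F\,dx .$$

The three integrals are understood as follows.

- $K$ is a finite part, obtained by integrating the series $x^\sigma\sum a_kx^k$ term by term near $0$. This is possible because $\sigma$ is not a negative integer.
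- The path of $J$ follows the real axis, then a small arc about $x=1$, and then the ray $\arg y=\theta/2$. On this ray $\rho$ decays exponentially, and by (3.4) the path lies in $R$.
- The loop of $I$ starts at $1/2$, stays close to $[\frac12,1]$, and circles $x=1$ once clockwise.

Continuation around the loop changes $\rho\Psi_\infty$ into $\rho(\Psi_\infty+\chi)$ for some solution $\chi$. For a polynomial $p$, Eq. (2.2) gives

$$K(\mathcal Lp)=[\Psi_H,p],\qquad J(\mathcal Lp)=-[\Psi_\infty,p],\qquad I(\mathcal Lp)=[\chi,p], \tag{4.1}$$

with the brackets evaluated at $x=1/2$.

Put $B(s)=[\Psi_\infty,\chi]$. This is a Stokes multiplier at infinity. It vanishes exactly when continuation multiplies $\Psi_\infty$ by a constant. The sector in (2.3) has opening greater than $2\pi$, so that constant must be $1$. Thus $B=0$ exactly when $\Psi_\infty$ is holomorphic at $x=1$.

The residual of the MM is a multiple of $\Pi$, so we need these integrals on such multiples. Put

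$$\nu=\sqrt{n\log n},\qquad \Lambda=2\nu\operatorname{Re}\sqrt s>0,$$

and introduce the phases

$$S(z)=\frac{2s}z+n\phi(1+z),\qquad S_\pm(y)=-\frac{2s}y+n\big[y\log y+(1-y)\log(1-y)\pm i\pi y\big].$$

Their stationary points $z_n$ and $y_\pm$ solve

$$z_n^2\log(1+1/z_n)=\frac{2s}n,\qquad y_\pm^2\big[\log(1/y_\pm-1)\mp i\pi\big]=\frac{2s}n .$$

After rescaling by $2\sqrt s/\nu$, Rouché's theorem shows that each equation has a unique solution asymptotic to $2\sqrt s/\nu$. These solutions are holomorphic in $s$. Define

$$\begin{aligned}
\mathcal K_n&=(-1)^{n-\epsilon}\sqrt{2\pi n}\;e^{-2s\tau_0}\,\Gamma(\sigma+2-\epsilon)\,(n\log n)^{\epsilon-2-\sigma},\\
\mathcal I_n&=-i\,e^{-2\pi is\mu}\sqrt{\pi/2s}\;z_n^{2s\mu+2-\epsilon}\,e^{S(z_n)},\\
\mathcal J_n^\pm&=\pm i(-1)^\epsilon\sqrt{\pi/2s}\;y_\pm^{2s\mu+2-\epsilon}\,e^{S_\pm(y_\pm)} .
\end{aligned} \tag{4.2}$$

For $a=0$, the reflection formula for $\Gamma$ gives $\Pi=\Pi_++\Pi_-$, where

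$$\Pi_\pm=\pm\frac{i\,e^n}{2\pi n^{n+1}}\,\Gamma(n+1-ny)\,\Gamma(1+ny)\,e^{\pm i\pi ny}\,(-xy)^{-\epsilon}.$$

**Lemma 1.** Let $q$ be holomorphic and bounded by $1$ in a fixed neighborhood of $[0,1]$, and let $m\in\{0,1,2\}$. For $a=0$, uniformly in $q$,

$$\begin{aligned}
K(\Pi q)&=\mathcal K_n\,[q(0)+o(1)],\\
I(\Pi y^mq)&=\mathcal I_n(-z_n)^m\,[q(1)+o(1)],\\
J(\Pi_\pm y^mq)&=\mathcal J_n^\pm y_\pm^m\,[q(1)+o(1)].
\end{aligned}$$

Moreover $|\mathcal I_n|=e^{(1+o(1))\Lambda}$ and $|\mathcal J_n^\pm|=e^{-(1+o(1))\Lambda}$.

For $a=n^{-1/2}$, we have $I(\Pi q)=\mathcal I_n'\,[q(1)+o(1)]$ with $|\mathcal I_n'|=e^{(1+o(1))\Lambda}$, and

$$|J(\Pi q)|\le e^{-(1+o(1))\Lambda},\qquad |K(\Pi q)|\le e^{-\sqrt n\,\log n/4}.$$

The proof is in Appendix A. It does not use Condition (A).

**Lemma 2.** The functionals $K,J,I$ are linearly independent on polynomials.

*Proof.* Suppose a combination $\ell$ vanishes on all polynomials. Its Cauchy transform $\xi\mapsto\ell\big(1/(x-\xi)\big)$ then vanishes on the unbounded component of the complement of the contours. The jump across $(0,\frac12)$ shows that the coefficient of $K$ is zero. By Lemma 1, $J(\Pi)/I(\Pi)\to0$, so the coefficient of $I$ is zero. The jump across the path of $J$ then removes the last coefficient. ∎

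## V. Convergence and Error

**Theorem 1.** Assume (A), and take any of the grids of Section III. Let $\Omega$ be a bounded domain with closure in $\mathbb S$ and with no QNM on its boundary. For all large $n$, the functions $D_n$ and $W$ have the same number of zeros in $\Omega$, counted with multiplicity.

**Theorem 2.** Assume (A). Let $s_*\in\Sigma$ be a simple zero of $W$, and let $s_n$ be the root of $D_n$ that converges to it.

(i) For $a=0$,

$$s_n-s_*=-\frac{g(0)B(s_*)+o(1)}{W'(s_*)}\;\frac{\mathcal K_n(s_*)}{\mathcal I_n(s_*)}. \tag{5.1}$$

In particular $|s_n-s_*|\le e^{-(1+o(1))\Lambda}$, with equality if $B(s_*)\neq0$. For axial Schwarzschild perturbations, $B(s_*)$ is never zero.

(ii) For $a=n^{-1/2}$, we have $|s_n-s_*|\le e^{-(2+o(1))\Lambda}$.

The idea of the proof is that the residual is almost a constant multiple of $g\Pi$. We first establish this for a bordered system.

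Fix $s_0\in\Sigma$ and write $(\ell_1,\ell_2,\ell_3)=(K,J,I)$. By Lemma 2 there are polynomials $E_1,E_2,E_3$ such that $\mathsf T=(\ell_i(E_k))$ is invertible on a closed disc $\mathcal D$ about $s_0$. Given $d_1,d_2,d_3$, consider the following square system for $p\in\mathcal P_{N-1}$ and $\mathbf c\in\mathbb C^3$:

$$\Big(\mathcal Lp-\sum_k c_kE_k\Big)(x_j)=0,\qquad p(\tfrac12)=d_1,\qquad p'(\tfrac12)=d_2,\qquad n^2\lim_{x\to\infty}\frac{xp}{\Pi}=d_3 . \tag{5.2}$$

Choose $\delta>0$ so that $g$, $1/g$ and $v$ are holomorphic near $\{u\le3\delta\}$. Let $\Gamma_k$ be the Jordan curve $u=k\delta$, and let $\|\cdot\|$ be the maximum norm on $\{u\le2\delta\}$. For any solution of (5.2), the function

$$q=\frac{\mathcal Lp-\sum c_kE_k}{\Pi}$$

is holomorphic near $\{u\le 3\delta\}$.

**Lemma 3.** For large $n$ and $s\in\mathcal D$, the system (5.2) is uniquely solvable, and

$$\|q-d_3g\|\le Cn^{-1/2}|d_3|+Ce^{-\delta n}(|d_1|+|d_2|). \tag{5.3}$$

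*Proof.* Take any solution, and put $d=|d_1|+|d_2|$.

*Step 1: a bound on $\Gamma_1$.* Applying (4.1) to $\mathcal Lp=\Pi q+\sum c_kE_k$ gives

$$\mathsf T\mathbf c=\big([\Psi_H,p],\,-[\Psi_\infty,p],\,[\chi,p]\big)^{T}-\big(\ell_i(\Pi q)\big)_{i=1}^3 . \tag{5.4}$$

The brackets depend only on $d_1$ and $d_2$. Each $\ell_i$ is bounded by the maximum norm inside $\Gamma_1$, so (3.2) bounds $\mathbf c$. Now integrate the differential equation for $p$ vertically from $1/2$ to $\Gamma_1$, and then around $\Gamma_1$. This path avoids the singular points, so

$$|\mathbf c|+\max_{\Gamma_1}(|p|+|p'|)\le Cd+e^{\delta n+o(n)}\|q\|. \tag{5.5}$$

*Step 2: a bound on $\Gamma_2$.* Each $x\in\Gamma_2$ is joined to $\Gamma_1$ by a gradient line of $u$. At distance $l$ from $x$ along this line, (3.2) gives $|\Pi|\le|\Pi(x)|e^{-cnl}$. The kernel in the variation of parameters formula is $O(l)$. Since $\int_0^\infty le^{-cnl}dl=O(n^{-2})$, Eq. (5.5) yields

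$$A\equiv\max_{\Gamma_2}|p/\Pi|\le Cn^{-2}\|q\|+e^{-2\delta n+o(n)}d. \tag{5.6}$$

*Step 3: Cauchy's formula on $\Gamma_3$.* The function $F=p/\Pi$ is holomorphic outside $\Gamma_1$ and vanishes at infinity. Hence $F$, $F'$ and $F''$ are $O(A)$ on $\Gamma_3$. Substituting $p=\Pi F$ and using (3.2), we find on $\Gamma_3$

$$\frac qg=n^2x(1-x)^2G^2F+O\big(n^{3/2}A+e^{-3\delta n+o(n)}|\mathbf c|\big).$$

The first term on the right is holomorphic outside $\Gamma_1$. Since $G\sim1/x$, it tends to $d_3$ at infinity. Its Cauchy integral over $\Gamma_3$ therefore equals $d_3$ at every interior point. The Cauchy integral of $q/g$ reproduces $q/g$. With (5.5) and (5.6), this gives

$$\|q-d_3g\|\le Cn^{-1/2}\|q\|+Ce^{-\delta n}d .$$

Absorbing the first term proves (5.3).

If $d_1=d_2=d_3=0$, then $q=0$. Equation (5.4) gives $\mathbf c=0$, and then $p=0$ because its Cauchy data vanish. The square system is therefore invertible. ∎

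*Proof of Theorem 1.* Write $q=d_1q_1+d_2q_2+d_3q_3$. The $q_k$ are holomorphic in $s$, and Lemma 3 gives

$$\|q_1\|+\|q_2\|=O(e^{-\delta n}),\qquad q_3=g+O(n^{-1/2}).$$

The collocation matrix (3.1) is the upper left block of the matrix of (5.2). By Jacobi's identity for complementary minors, $D_n$ equals the determinant of (5.2) times the determinant of the map $(d_1,d_2,d_3)\mapsto\mathbf c$.

We compute the latter from (5.4) by expanding along the $d_3$ column. Lemma 1 gives $\ell_i(\Pi q_k)=O(e^{-\delta n+o(n)})$ for $k=1,2$. Hence $D_n$ is a zero-free holomorphic multiple on $\mathcal D$ of a holomorphic function

$$\Delta_n=W\,I(\Pi q_3)+B\,K(\Pi q_3)+[\Psi_H,\chi]\,J(\Pi q_3)+O(e^{-\delta n/2}). \tag{5.7}$$

By Lemma 1, $I(\Pi q_3)$ has no zeros on $\mathcal D$ for large $n$, and

$$r_n\equiv\frac{\Delta_n}{I(\Pi q_3)}-W\longrightarrow0$$

uniformly on $\mathcal D$. Hurwitz's theorem gives the assertion near $s_0$. Compactness and the symmetry $s\to\bar s$ complete the proof. ∎

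*Proof of Theorem 2.* Take $s_0=s_*$. Cauchy's estimate gives $r_n'\to0$ near $s_*$. The equation $W(s_n)+r_n(s_n)=0$ therefore implies

$$s_n-s_*=-(1+o(1))\,\frac{r_n(s_*)}{W'(s_*)} .$$

For $a=0$, the modulus of $\mathcal K_n$ lies between two fixed powers of $n$. The last two terms of (5.7) are therefore $o(\mathcal K_n)$. Since $q_3(0)\to g(0)$ and $q_3(1)\to1$, Lemma 1 gives (5.1).

For $a=n^{-1/2}$, the last three terms of (5.7) are at most $e^{-(1+o(1))\Lambda}$, because $\nu=o(\sqrt n\log n)$. Dividing by $I(\Pi q_3)$ proves (ii).

Finally, suppose that $B(s_*)=0$ in the axial Schwarzschild case. The mode is then holomorphic at both $0$ and $1$, so it is entire. As $x=\infty$ is a regular singular point, the mode is a polynomial, of degree $k$ say. We have

$$\mathcal Lx^k=\big[(k+2s+1)^2-4\big]x^{k+1}+\text{lower terms}, \tag{5.8}$$

so $s_*$ is real, and hence positive. This is impossible because $V>0$. ∎

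The leading error thus carries the alternating factor $(-1)^n$, and it comes from the integral $K$ at the horizon. The shifted grid suppresses that integral without adding nodes. On either grid, the exponent is larger by a factor of order $\sqrt{\log n}$ than the exponent of order $\sqrt n$ that governs the coefficients of Leaver's series [1].

The version reported in [6] to break down at about 40 nodes is the case $a=0$, $\epsilon=1$. By Theorem 1, that breakdown cannot persist in exact arithmetic. Rounding or root selection is a plausible cause, but we have not tested this.

## VI. When Do Extraneous Roots Survive?

Criterion II of [3] accepts a root as physical if it converges as nodes are added. Theorem 1 proves this criterion off the negative imaginary axis, provided (A) holds. We now show that the proviso is essential.

Add Runge's function to the axial Schwarzschild potential:

$$v=L(L+1)-3y+\frac{\eta}{Q},\qquad Q=(x-\tfrac12)^2+b^2,\qquad \eta,b>0. \tag{6.1}$$

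This adds to $V$ the smooth positive bump $\eta(1-1/r)/[(r/2-1)^2+b^2r^2]$. Since $V>0$, there is no mode with $\operatorname{Re}s>0$.

The poles are $\xi_\pm=\frac12\pm ib$. Let $b_R$ be defined by $u(\frac12+ib_R)=0$; this is Runge's classical threshold, $b_R\approx0.26$. For $b>b_R$, Theorem 1 applies.

**Theorem 3.** Take the potential (6.1) with $b<b_R$, and a grid with $a=0$ and either value of $\epsilon$.

(i) There is an unbounded set of numbers $s_k>0$, independent of $\epsilon$, such that $D_n$ has a root within $e^{-cn}$ of each $s_k$ for all large $n$.

(ii) If $b$ and $\eta$ are smaller than a positive constant depending only on $L$, then any compact subset of $\mathbb C\setminus\mathbb R$ contains no root of $D_n$ for large $n$.

Positive $s$ means exponential growth, so (i) gives fictitious instabilities that pass the convergence test. Nonreal $s$ means oscillation, so (ii) says that every oscillating QNM is lost. The height $\eta/b^2$ of the bump can be arbitrarily small.

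The numbers $s_k$ are the eigenvalues of a Dirichlet problem between the poles. At $\xi_\pm$ the exponents of (2.1) are $0$ and $1$. Let $\psi_\pm$ be the analytic solution with $\psi_\pm(\xi_\pm)=0$ and $\psi_\pm'(\xi_\pm)=1$, and put $W_*=[\psi_+,\psi_-]$.

**Lemma 4.** The entire function $W_*$ has an unbounded set of simple positive zeros $s_k$. If $b$ and $\eta$ are small enough, all its zeros are real.

The proof is in Appendix B.

*Proof of Theorem 3.* We work in a small disc in $\Sigma$.

*Step 1: five identities.* By (5.8), $Q\mathcal L$ maps $\mathcal P_{N-1}$ into $\mathcal P_{N+2}$. Thus $D_n=0$ exactly when $Q\mathcal Lp=\Pi q$ for some nonzero $p\in\mathcal P_{N-1}$ and some $q\in\mathcal P_2$.

Put $F=Q\mathcal Lp$. Then $F(\xi_\pm)=-\eta\,p(\xi_\pm)$. Integrating (2.2) along the vertical segments gives

$$Z_\pm(F)\equiv\frac{(\rho PF)(\xi_\pm)}{\eta}-\int_{1/2}^{\xi_\pm}\frac{\rho\psi_\pm F}{Q}\,dx=[\psi_\pm,p](\tfrac12). \tag{6.2}$$

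Together with (4.1), applied to $\mathcal Lp=F/Q$, we have five linear relations among $p(\frac12)$, $p'(\frac12)$ and $F$.

The five functionals of $F$ are independent on polynomials. Indeed, the jumps of the Cauchy transform across the vertical segments remove $Z_\pm$, and the proof of Lemma 2 handles the rest. They are therefore independent on $\mathcal P_{N+2}$ for large $n$, locally uniformly in $s$.

The map $p\mapsto(p(\frac12),p'(\frac12),F)$ is injective from $\mathcal P_{N-1}$ into $\mathbb C^2\oplus\mathcal P_{N+2}$. Its range has codimension five, so the five relations characterize the range. Consequently $D_n$ has the same zero set as the $5\times5$ determinant of these relations in the unknowns $p(\frac12)$, $p'(\frac12)$ and $q$, with $F=\Pi q$.

*Step 2: expansion of the determinant.* Use the basis $y^2,x,xy$ for $q$, and fix $0<\delta<-u(\xi_+)$. By (3.3), the entries $Z_\pm(\Pi q)$ are $O(ne^{nu(\xi_+)})$. By Lemma 1, all other entries are at most $e^{o(n)}$. Up to a zero-free factor independent of $n$, the determinant is therefore

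$$W_*\,\Theta+O\big(e^{nu(\xi_+)+o(n)}\big),$$

where $\Theta$ is the $3\times3$ determinant of $K,J,I$ applied to $\Pi y^2/Q$, $\Pi x/Q$ and $\Pi xy/Q$.

Splitting $\Pi=\Pi_++\Pi_-$ in the $J$ row gives $\Theta=\Theta_++\Theta_-$. After nonzero factors are removed, Lemma 1 gives the rows of $\Theta_\pm$ as

$$(1,\,o(1),\,o(1)),\qquad (y_\pm^2,\,1,\,y_\pm),\qquad (z_n^2,\,1,\,-z_n),$$

with relative errors $o(1)$. Since $y_\pm\sim z_n$,

$$\Theta_\pm=-\frac{2z_n\,\mathcal K_n\mathcal J_n^\pm\mathcal I_n}{Q(0)Q(1)^2}\,(1+o(1)).$$

In particular $|\Theta_\pm|=e^{o(n)}$.

Now replace $\pm\pi$ in $S_\pm$ by a parameter $\beta\in[-\pi,\pi]$. The stationary value has $\beta$-derivative $iny(\beta)$, and the stationary point satisfies $y(\beta)\sim z_n$. Integrating over $\beta$ gives $\Theta_+/\Theta_-=e^{\gamma_n}$, with $\gamma_n$ holomorphic and

$$\gamma_n(s)=4\pi i\sqrt{n/\log n}\;\big(\sqrt s+o(1)\big). \tag{6.3}$$

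After division by $\Theta_-$, the roots of $D_n$ are the zeros of a holomorphic function

$$W_*(s)\big(1+e^{\gamma_n(s)}\big)+O(e^{-\delta n}). \tag{6.4}$$

*Step 3: location of the roots.* On compact sets off the real axis, $|\operatorname{Re}\gamma_n|\to\infty$, so eventually $|1+e^{\gamma_n}|\ge\frac12$. Lemma 4 and the symmetry $s\to\bar s$ then prove (ii).

For (i), put $\varrho=e^{-\delta n/3}$. Cauchy's estimate applied to (6.3) shows that $|\gamma_n'(s_k)|\to\infty$. It also shows that, for $|s-s_k|\le3\varrho$,

$$\gamma_n(s)-\gamma_n(s_k)=\gamma_n'(s_k)(s-s_k)(1+o(1)).$$

Consider the images under $\gamma_n$ of the circles $|s-s_k|=\varrho$ and $|s-s_k|=3\varrho$. They are at least $\varrho$ apart, and their union has diameter $o(1)$. So one of them stays at distance at least $\varrho/2$ from $i\pi(2\mathbb Z+1)$.

On the corresponding circle, the first term of (6.4) has modulus at least $c\varrho^2$, which exceeds the remainder. That term vanishes at $s_k$, so Rouché's theorem gives a root inside the circle. ∎

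## VII. Conclusion

For the uniform-grid MM, the decisive property is analyticity of the coefficients on the Runge region. The singularity of the wave function at infinity does not prevent convergence. Under Condition (A), all QNMs off the negative imaginary axis are recovered, and extraneous roots can accumulate only on that axis or at infinity. The error is given by (5.1), and a grid that begins at $x=-n^{-1/2}$ at least doubles its exponent.

Without (A), neither convergence under refinement nor agreement between the two versions of the method certifies a root. For the family (6.1), the transition occurs exactly at Runge's threshold. Analyticity of the coefficients should therefore be checked before the empirical criteria are used.

The results have limits. They are asymptotic in $n$ and ignore rounding. They do not classify roots on the negative imaginary axis, which are studied in [16], and they do not cover the Galerkin method of [3]. Nor do they claim that a uniform grid outperforms a Chebyshev grid, which is more accurate in the tests of [5].

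## Appendix A: Proof of Lemma 1

Take $a=0$ until the last paragraph.

**The integral $K$.** By Stirling's formula,

$$\Pi=(-1)^{n-\epsilon}\sqrt{2\pi n}\,(1+o(1))\,(xy)^{1-\epsilon}\prod_{j=1}^{n-1}\Big(1-\frac{nx}j\Big),$$

where the $o(1)$ is independent of $x$. Put $x=\vartheta/(n\log n)$. The product tends to $e^{-\vartheta}$ locally uniformly for complex $\vartheta$. For $0\le x\le1/n$ it lies between $0$ and $e^{-\vartheta}$.

Also $\rho\Psi_H=e^{-2s\tau_0}x^\sigma(1+O(x))$, with an analytic last factor. Use Taylor series for $\vartheta\le1$ and dominated convergence for $\vartheta\ge1$. The interval $[0,1/n]$ then contributes $\mathcal K_n[q(0)+o(1)]$.

On $[k/n,(k+1)/n]$ the product has modulus at most $\binom{n-1}{k}^{-1}$. Relative to $\mathcal K_n$, the rest of the integral is therefore at most

$$C(\log n)^C\sum_{1\le k\le n/2}k^C\binom{n-1}{k}^{-1}=o(1).$$

**The saddle points.** Put $M=2s/z_n$ and $M_\pm=2s/y_\pm$. All three are asymptotic to $\sqrt s\,\nu$, so their real parts are at least a fixed fraction of their moduli. The saddle equations give

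$$S(z_n\zeta)=M\,\Phi_n(\zeta),\qquad S_\pm(y_\pm\zeta)=-M_\pm\Phi_n^\pm(\zeta).$$

Each of $\Phi_n$ and $\Phi_n^\pm$ tends locally uniformly to $\zeta+\zeta^{-1}$, and has derivative exactly zero at $\zeta=1$. Hence

$$\Phi_n(\zeta)-\Phi_n(1)=(\zeta-1)^2\big(\zeta^{-1}+o(1)\big), \tag{A.1}$$

and likewise for $\Phi_n^\pm$. The stated sizes of $\mathcal I_n$ and $\mathcal J_n^\pm$ follow from $\Phi_n(1),\Phi_n^\pm(1)\to2$.

**The integral $I$.** Deform the loop into a path in $R$ from $1/2$ to $y=z_n$, a circle, and the same path backwards. By (2.4) and (3.3), the two legs contribute $O(n)$.

On the circle put $z=x-1=z_ne^{i\alpha}$ and $y=ze^{-i\pi}$, with $\alpha$ decreasing from $\pi$ to $-\pi$. We have

$$\Pi=\frac{e^n}{n^{n+1}}\,\frac{\Gamma(n+1+nz)}{\Gamma(nz)}\,(xz)^{-\epsilon}.$$

For $|\alpha|\le\alpha_0$, with $\alpha_0$ small and fixed, Stirling's formula and (2.3) give

$$\rho\Psi_\infty\Pi=e^{-2\pi is\mu}z^{2s\mu+1/2-\epsilon}e^{S(z)}(1+o(1)).$$

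By (A.1), the real part of $S$ lies below its saddle value by at least $c\nu\alpha^2$. Rescale $\alpha$ by $|M|^{-1/2}$ and apply dominated convergence. The Gaussian integral is $\sqrt{\pi/M}$, and $dx=iz\,d\alpha$. This gives $\mathcal I_n(-z_n)^m[q(1)+o(1)]$.

On the rest of the circle, (3.3) and (3.4) give

$$|\Pi|\le e^{\operatorname{Re}(Me^{i\alpha})+o(\nu)},\qquad |\rho\Pi|\le e^{2\cos\alpha\,\operatorname{Re}M+o(\nu)} .$$

The second bound is negligible compared with $e^{2\operatorname{Re}M+o(\nu)}$. Where $\arg z\ge\theta-\pi/4$, Eq. (2.3) applies and nothing more is needed.

On the remaining arc, (2.4) adds a term bounded by

$$C|\Pi|\le\exp\big[|M|\cos(\arg z)+o(\nu)\big].$$

If $|\theta|\le\pi/2$, this is negligible because $2\operatorname{Re}M\ge(\sqrt2-o(1))|M|$. If $\theta<-\pi/2$, the arc lies in $-3\pi/2<\arg z<-3\pi/4$. The cosine is negative there, so the term is again negligible.

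**The integral $J$.** For $\Pi_\pm$, rotate the final ray so that it passes through $y_\pm$. Stirling's formula gives $|\Pi_\pm|\le n^C|y|^{-1}e^{nu}$ on the whole path. The real segment and the arc therefore contribute $O(e^{-cn})$.

On the ray write $y=y_\pm\zeta$. For $\frac13\le\zeta\le3$,

$$\rho\Psi_\infty\Pi_\pm=\pm i(-1)^\epsilon y^{2s\mu+1/2-\epsilon}e^{S_\pm(y)}(1+o(1)).$$

Equation (A.1) and the same Gaussian argument give $\mathcal J_n^\pm y_\pm^m[q(1)+o(1)]$.

For $\zeta\le\frac13$, the factor $e^{-2s/y}$ has modulus $e^{-\operatorname{Re}M_\pm/\zeta}$. For $\zeta\ge3$, Eq. (3.4) gives

$$-nu\ge n|y|\big[\cos(\arg y)\log(1/|y|)-C\big].$$

The right side increases with $|y|$ on the short ray, and equals $(3+o(1))\operatorname{Re}M_\pm$ at $\zeta=3$. Both tails are thus at most $e^{-(3-o(1))\operatorname{Re}M_\pm}$. The main term has exponent $-(2+o(1))\operatorname{Re}M_\pm$, so the tails are negligible.

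**The shifted grid.** Now let $a=n^{-1/2}$, so that $1-t=y/(1+a)$. In the variable $t$, the calculations of $I$ and $J$ are the same, with $s/(1+a)$ in place of $s$ in the phases. This changes $\Lambda$ by a factor $1+o(1)$.

For $x\in[0,\frac12]$ and for $|x|\le2/n$, we have $u(t)\le-\frac13n^{-1/2}\log n$ when $n$ is large. Estimate the finite part on $[0,1/n]$ by Cauchy's inequalities, and the rest directly. Equation (3.3) then gives the stated bound on $K$. ∎

## Appendix B: Proof of Lemma 4

Here $r_*=r+\log(r-1)$, and the two poles lie in $\operatorname{Re}r>1$. The level curve

$$|r-1|=\text{const}\cdot e^{-\operatorname{Re}r}$$

joins them within this half-plane and crosses the real axis once. Parametrize it by $r_*=r_0+i\zeta$ with $-T\le\zeta\le T$. The master equation becomes

$$\Phi_{\zeta\zeta}+(s^2+V)\Phi=0,$$

where $V(-\zeta)=\overline{V(\zeta)}$ and $V$ has simple poles at $\zeta=\pm T$.

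Let $U$ be the solution with $U(-T)=0$ and $U'(-T)=1$. The value $E(s)=U(T)$ is, up to sign, the Wronskian of the two normalized solutions that vanish at the ends. It therefore has the same zeros as $W_*$, with the same multiplicities. For real $s$, the reflection symmetry gives $E=2\operatorname{Re}\big(U(0)\overline{U'(0)}\big)$, so $E$ is real there.

Put

$$m(l)=\frac{l}{1+|s|l},\qquad \kappa(s)=\int_{-T}^T|V|\,m(T-|\zeta|)\,d\zeta .$$

We have $|\sin(sl)/s|\le2m(l)e^{l|\operatorname{Im}s|}$. Since $m$ is increasing, for $\zeta'<\zeta$ we also have

$$\frac{m(\zeta-\zeta')\,m(\zeta'+T)}{m(\zeta+T)}\le m(T-|\zeta'|).$$

Iterating the Volterra equation for $U$ gives

$$\Big|E(s)-\frac{\sin2sT}{s}\Big|\le2\big(e^{2\kappa(s)}-1\big)\,m(2T)\,e^{2T|\operatorname{Im}s|}. \tag{B.1}$$

Consider the discs $|s-k\pi/2T|<\pi/8T$ for nonzero integers $k$. Outside them,

$$\Big|\frac{\sin2sT}{s}\Big|\ge c\,m(2T)\,e^{2T|\operatorname{Im}s|}$$

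with an absolute constant $c$. By dominated convergence, $\kappa(s)\to0$ as $|s|\to\infty$. Rouché's theorem therefore gives exactly one zero $s_k$ in each disc with $|k|$ large. This zero is simple, and it is real because $E$ is real on the real axis.

For small $b$, the length $T$ is comparable to $b$, and

$$|V|\le C+\frac{C\eta}{b\,(T-|\zeta|)} .$$

Hence $\kappa(s)\le\kappa(0)\le C(b^2+\eta)$ for all $s$. When this bound is small enough, (B.1) excludes zeros outside the discs and gives exactly one real zero in every disc. ∎
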